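\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\title{A Short Proof of Global Existence for the Two-Dimensional Vaigant--Kazhikhov System with Vacuum and Large Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Huang and Li on global strong solutions of the periodic two-dimensional compressible Navier--Stokes equations with bulk viscosity $\rho^\beta$, pressure $\rho^\gamma$, large data and vacuum. The proof works for all $\beta>1$ and $\gamma>1$, a range reached recently by Fan, Jiang, Li and L\"u. The time-independent upper bound of the density follows from one differential inequality along particle paths, which is closed by an elementary weighted inequality of Agmon type. No commutator estimate, no Hardy space and no preliminary gain of integrability for the density is needed.
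\end{abstract}

\section{Introduction and main results}

This paper concerns the barotropic compressible Navier--Stokes system in two space dimensions,
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\Div(\rho u)=0,\\
(\rho u)_t+\Div(\rho u\otimes u)+\na P=\mu\Delta u+\na((\mu+\lambda)\Div u),
\end{cases}
\end{equation}
for a density $\rho\ge0$ and a velocity $u=(u_1,u_2)$. The pressure and the viscosities are
\begin{equation}\label{law}
P=\rho^\gamma,\qquad \mu=\text{const}>0,\qquad \lambda=\rho^\beta .
\end{equation}
The space variable ranges over $\T=\mathbb R^2/\mathbb Z^2$, and the initial conditions are
\begin{equation}\label{data}
\rho|_{t=0}=\rho_0,\qquad \rho u|_{t=0}=\rho_0u_0 .
\end{equation}

For constant viscosities, Matsumura--Nishida \cite{MN} and Hoff \cite{Hoff} constructed global solutions near equilibrium, and Lions \cite{Lions} constructed weak solutions for large data. The law \eqref{law} goes back to Vaigant--Kazhikhov \cite{VK}, who obtained large strong solutions without vacuum for $\beta>3$. Perepelitsa \cite{Per} proved uniform bounds for $\gamma=\beta>3$, and Jiu--Wang--Xin \cite{JWX} admitted vacuum for $\beta>3$. Huang--Li \cite{HL} proved existence and uniqueness with vacuum for $\beta>4/3$, $\gamma>1$. They also proved a uniform density bound and convergence to equilibrium for $\beta>3/2$, $1<\gamma<3(\beta-1)$ (the journal version has $\gamma<4\beta-3$). Fan--Li--Wang \cite{FLW} extended these last conclusions to $\beta>4/3$, $\gamma>1$, with an exponential rate.

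The work closest to ours is that of Fan--Jiang--Li--L\"u \cite{FJLL}, which covers every $\beta>1$ and some more slowly growing viscosities. Global existence at $\beta=1$ is due to Fan--Huang--Lei \cite{FHL} on the torus and to Li--Liang--Ye \cite{LLY} in the plane. Like \cite{HL}, these three papers first improve the integrability of the density by means of commutators of Riesz transforms. Our purpose is to show that for $\beta>1$ this stage, and much of what follows it, can be left out.

We write $\int f=\bar f=\int_{\T}f\,dx$ and $\|f\|_p=\|f\|_{L^p(\T)}$, and we set
\[
\dot f=f_t+u\cdot\na f,\qquad \curl v=\pa_1v_2-\pa_2v_1,\qquad \na^\perp=(-\pa_2,\pa_1).
\]

\begin{definition}
A \emph{weak solution} is a pair $(\rho,u)$, $\rho\ge0$, that solves \eqref{ns} in distributions. It is \emph{strong} if the derivatives in \eqref{ns} are locally integrable functions, so that the equations hold almost everywhere.
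\end{definition}

The following statement contains the main theorem of Huang--Li \cite[Theorem 1.1]{HL}.

\begin{theorem}\label{main}
Let $\beta>1$, $\gamma>1$, $2<q<\infty$, and
\[
0\le\rho_0\in W^{1,q},\qquad \bar\rho_0>0,\qquad u_0\in H^1 .
\]
Then \eqref{ns}--\eqref{data} has exactly one global strong solution such that, for every $T<\infty$,
\begin{equation}\label{class}
\begin{cases}
\rho\in C([0,T];W^{1,q}),\quad \rho_t\in L^\infty(0,T;L^2),\\
u\in L^\infty(0,T;H^1)\cap L^{(q+1)/q}(0,T;W^{2,q}),\\
t^{1/2}u\in L^2(0,T;W^{2,q}),\quad t^{1/2}u_t\in L^2(0,T;H^1),\\
\rho u\in C([0,T];L^2),\quad \sqrt\rho\,u_t\in L^2(\T\times(0,T)).
\end{cases}
\end{equation}
Moreover, for $1\le p<\infty$,
\begin{equation}\label{long}
\sup_{t\ge0}\|\rho(t)\|_\infty\le C,\qquad
\|\rho(t)-\bar\rho_0\|_p+\|\na u(t)\|_p\le C_pe^{-c_pt}\quad(t\ge1).
\end{equation}
The positive constants depend only on $\mu,\beta,\gamma,\bar\rho_0,\|\rho_0\|_\infty,\|u_0\|_{H^1}$ and, where indicated, on $p$.
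\end{theorem}

The two companion theorems of \cite{HL} follow from the same estimates.

\begin{theorem}\label{weak}
If the assumption $\rho_0\in W^{1,q}$ in Theorem \ref{main} is weakened to $\rho_0\in L^\infty$, then \eqref{ns}--\eqref{data} has a global weak solution satisfying \eqref{long}.
\end{theorem}

\begin{theorem}\label{blow}
If, in Theorem \ref{main}, $\rho_0$ vanishes at some point, then $\|\na\rho(t)\|_r\to\infty$ as $t\to\infty$ for every $r\in(2,q]$.
\end{theorem}

\begin{remark}
The condition $\bar\rho_0>0$ is implicit in \cite{HL}, where the mass is normalized to one. For $\rho_0\equiv0$ the velocity is not unique.
\end{remark}

\begin{remark}
Only the proof is claimed to be new: Theorem \ref{main} is a case of \cite[Theorem 1.1]{FJLL}. We do not treat the near-linear viscosities of \cite{FJLL} or the endpoint $\beta=1$. No result of \cite{VK,HL,FLW,FJLL,FHL,LLY} is used below.
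\end{remark}

Let us describe the argument and its sources. Let $R$ bound the density on $[0,T]$, and let $H$ be the $L^\infty$ norm of the effective viscous flux and the vorticity. Along particle paths, $\rho^\beta$ grows at a rate at most of order $H$ and is damped by $\rho^\gamma$. We control $H$ by logarithmic forms of the two energy estimates of Hoff \cite{Hoff}. Logarithmic forms of the first estimate are used in \cite{Des,Per,HL}, and the use of both to bound the flux in $L^\infty$ is due to \cite{FJLL}.

In \cite{FJLL} this is carried out in stages. Uniform $L^p$ bounds for $\rho$ come from the Coifman--Rochberg--Weiss theorem and Trudinger's inequality. They are followed by a space-time estimate of the pressure, the first energy estimate by Hardy--BMO duality, the second one away from $t=0$, an interpolation with variable exponents, and a summation over density levels. We replace these stages by three observations.
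\begin{enumerate}
\item In the first energy estimate, every error term can be bounded by taking out the factor $H$. No cancellation is then needed. The pressure enters only through the number $K=R^{(\gamma-\beta)_+}$, and the damping absorbs its effect because $KR\log R=o(R^\gamma)$.
\item The weighted inequality of Lemma \ref{agmon} bounds $H$ by the dissipation of the two estimates. The second estimate may lose any power of $R$, at the price of a factor $\log R$.
\item If Hoff's weight $\min\{1,t\}$ is measured by a suitable clock, the initial layer and large times are covered by the same differential inequality, \eqref{master} below.
\end{enumerate}
The damping by the pressure is exploited in \cite{HL,FLW}, and a power of the density level is added to the flux energy in \cite{LLY}, as $K$ is here. Once the density is bounded, the remaining arguments are of a standard kind; we include them with references to their origin.

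Section 2 contains the classical tools and the weighted inequality. The density is bounded in Section 3. Section 4 gives the higher order estimates and the decay, and Section 5 completes the proofs.

\section{Preliminaries}

We start from the classical local theory of symmetric hyperbolic--parabolic systems \cite{VH,Kaw}, whose energy method is the same on the torus as in the whole space. For an integer $\ell\ge4$ and $(\rho_0,u_0)\in H^\ell$ with $\rho_0>0$, it gives a unique solution with $\rho>0$, $(\rho,u)\in C([0,T_0];H^\ell)$ and $u\in L^2(0,T_0;H^{\ell+1})$. The time $T_0>0$ depends on the data only through bounds for $\|(\rho_0,u_0)\|_{H^\ell}$ and $\|1/\rho_0\|_\infty$.

\begin{lemma}\label{local}
Smooth data with $\rho_0>0$ generate a smooth solution with $\rho>0$ on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $\int_0^{T^*}\|\na u\|_\infty^2\,dt=\infty$.
\end{lemma}

\begin{proof}
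It suffices to bound $1/\rho$ and each $H^\ell$ norm on a bounded interval on which $\|\na u\|_\infty^2$ is integrable. On such an interval $\rho$ and $1/\rho$ are bounded, since $\dot\rho=-\rho\Div u$, and $\|u\|_2$ is bounded by the energy. Dividing the momentum equation by $\rho$ gives
\[
u_t+u\cdot\na u=\Div(a_1\na u)+\na(a_2\Div u)-\na a_1\cdot\na u-(\Div u)\na a_3-\na a_4,
\]
where $a_1=\mu/\rho$, $a_2=(\mu+\lambda)/\rho$, $a_3$ and $a_4$ are smooth functions of $\rho$. For any such function $a$ and $1\le i\le\ell$, the Gagliardo--Nirenberg--Moser inequalities \cite[Chapter 2]{Maj} give
\begin{align*}
\big\||\na^ia|\,|\na^{\ell+1-i}u|\big\|_2
&\le C\big(\|\na u\|_\infty\|\na^\ell\rho\|_2\big)^{i/\ell}\|\na^{\ell+1}u\|_2^{1-i/\ell}\\
&\le\ve\|\na^{\ell+1}u\|_2+C_\ve\|\na u\|_\infty\|\na^\ell\rho\|_2 .
\end{align*}
They also give $\|\na^\ell a\|_2\le C\|\na^\ell\rho\|_2$ and $\|\na^\ell(u\cdot\na u)-u\cdot\na\na^\ell u\|_2\le C\|\na u\|_\infty\|\na^\ell u\|_2$. Apply $\na^\ell$ to the equations for $\rho$ and $u$, test with $\na^\ell\rho$ and $\na^\ell u$, and integrate by parts once in the terms containing $a_1,\dots,a_4$. After absorbing $\na^{\ell+1}u$ in the dissipation, we obtain
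\[
\frac d{dt}\|\na^\ell(\rho,u)\|_2^2\le C(1+\|\na u\|_\infty^2)\|\na^\ell(\rho,u)\|_2^2 ,
\]
and Gronwall's lemma applies.
\end{proof}

For $1<p<\infty$ and $2<q<\infty$ we use the Ladyzhenskaya, product, div--curl and Beale--Kato--Majda inequalities (for the last one see \cite{BKM,HLX}):
\begin{gather}
\|f\|_4^4\le C\|f\|_2^2\|f\|_{H^1}^2,\qquad \|fg\|_{H^1}\le C_q\|f\|_{W^{1,q}}\|g\|_{H^1},\label{lady}\\
\|\na v\|_p\le C_p(\|\Div v\|_p+\|\curl v\|_p),\label{cz}\\
\|\na v\|_\infty\le C_q(1+\|\Div v\|_\infty+\|\curl v\|_\infty)\log(e+\|\na^2v\|_q).\label{bkm}
\end{gather}
If $\rho\ge0$ and $\bar\rho>0$, the identity $\bar\rho\,\bar v=\int\rho v-\int\rho(v-\bar v)$ and Poincar\'e's inequality give
\begin{equation}\label{poin}
\|v\|_{H^1}\le C\Big(\Big|\int\rho v\Big|+\|\na v\|_2\Big),\qquad C=C(\|\rho\|_\infty,1/\bar\rho).
\end{equation}

The next lemma is the main tool. The splitting into three ranges of scales is that of Brezis--Gallouet \cite{BG}. The point is that the smallest scales cause no further loss, although $\rho$ may vanish and its derivatives are not controlled.

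\begin{lemma}\label{agmon}
Let $f,\rho,v$ be smooth on $\T$, with $0\le\rho\le R$ and $\Delta f=\Div(\rho v)$. There is an absolute constant $C$ such that, for all $0<\delta\le1/2$,
\begin{equation}\label{ag}
\|f-\bar f\|_\infty^2\le CR\Big(|\log\delta|\,\|\sqrt\rho\,v\|_2^2+\delta\|f\|_2\|\na v\|_2\Big).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\bar f=0$ and $f\not\equiv0$, and by translation it suffices to estimate $f(0)$. Let $U_r=\{|x|<r\}$ for $r\le1/2$, and let $m(r)$ be the mean of $f$ over $\pa U_r$. By the divergence theorem, $m'(r)=(2\pi r)^{-1}\int_{\pa U_r}\rho v\cdot n$. Integrating from $0$ to $r$, and averaging over $r\in(0,s)$ with the weight $2r/s^2$, we get
\begin{equation}\label{mv}
|f(0)|\le\frac{\|f\|_2}s+\int_{U_s}\frac{\rho|v|}{|x|}\,dx,\qquad 0<s\le\frac12 .
\end{equation}
Put $r=\delta s$. By the Cauchy--Schwarz inequality, the annulus $U_s\setminus U_r$ contributes at most $(2\pi R|\log\delta|)^{1/2}\|\sqrt\rho\,v\|_2$ to the integral. On the inner disc, splitting at $|x|=\ve$ shows that
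\[
\int_{U_r}\frac\rho{|x|}\,dx\le\inf_{\ve>0}\Big(2\pi R\ve+\frac1\ve\int_{U_r}\rho\,dx\Big)\le CR^{1/2}\|\sqrt\rho\|_{L^2(U_r)} .
\]
Let $v_r$ be the mean of $v$ over $U_r$, and write $v=v_r+(v-v_r)$. The norm of $|x|^{-1}$ in $L^{4/3}(U_r)$ is $Cr^{1/2}$. Hence the Poincar\'e--Sobolev inequality on $U_r$ yields
\begin{align*}
\int_{U_r}\frac{\rho|v|}{|x|}\,dx
&\le CR^{1/2}\|\sqrt\rho\,v_r\|_{L^2(U_r)}+CRr^{1/2}\|v-v_r\|_{L^4(U_r)}\\
&\le CR^{1/2}\|\sqrt\rho\,v\|_2+CR\|v-v_r\|_{L^2(U_r)}+CRr^{1/2}\|v-v_r\|_{L^4(U_r)}\\
&\le CR^{1/2}\|\sqrt\rho\,v\|_2+CRr\|\na v\|_2 .
\end{align*}
Thus \eqref{mv} becomes
\[
|f(0)|\le C(R|\log\delta|)^{1/2}\|\sqrt\rho\,v\|_2+s^{-1}\|f\|_2+CR\delta s\|\na v\|_2 .
\]
Choose $s^{-1}=2+(R\delta\|\na v\|_2/\|f\|_2)^{1/2}$. This proves \eqref{ag}, because the remaining term $2\|f\|_2$ is controlled by $\|f\|_2\le\|\na f\|_2\le\|\rho v\|_2\le R^{1/2}\|\sqrt\rho\,v\|_2$.
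\end{proof}

\section{A priori estimates (I): upper bound of the density}

In Sections 3 and 4, $\beta>1$, $\gamma>1$, and $(\rho,u)$ is a smooth solution with $\rho>0$ on $\T\times[0,T]$. The constants $C$ and $c$ depend only on $\mu,\beta,\gamma$ and on upper bounds for $\|\rho_0\|_\infty$, $1/\bar\rho_0$ and $\|u_0\|_{H^1}$. In particular, they do not depend on $T$ or on $\inf\rho_0$.

Let $\nu=2\mu+\lambda$ and $P_*=P(\bar\rho_0)$. The effective viscous flux and the vorticity are
\[
G=\nu\Div u-(P-P_*),\qquad \omega=\curl u .
\]
The momentum equation and its divergence and curl read
\begin{equation}\label{mom}
\rho\dot u=\na G+\mu\na^\perp\omega,\qquad \Delta G=\Div(\rho\dot u),\qquad \mu\Delta\omega=\Div\big(\rho(\dot u_2,-\dot u_1)\big).
\end{equation}
We work with the quantities
\begin{gather*}
A^2=\int\big(\nu(\Div u)^2+\mu\omega^2\big),\qquad X=\int\Big(\frac{G^2}\nu+\mu\omega^2\Big),\\
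B=\|\sqrt\rho\,\dot u\|_2,\qquad E=\|\na\dot u\|_2,\qquad H=\|G\|_\infty+\|\omega\|_\infty .
\end{gather*}

\begin{proposition}\label{upper}
There is a constant $C$ such that
\begin{gather*}
\sup_{0\le t\le T}\big(\|\rho\|_\infty+A^2+X+\min\{1,t\}B^2\big)\le C,\\
\int_0^T\big(H+B^2+\min\{1,t\}E^2\big)dt\le C(1+T).
\end{gather*}
\end{proposition}

The proof needs two lemmas. Set
\[
R=2+\max_{\T\times[0,T]}\rho,\qquad K=R^{\max\{0,\gamma-\beta\}},\qquad Y=K+X\ge1 .
\]
Mass and momentum are conserved, and testing the momentum equation with $u$ gives
\begin{equation}\label{energy}
\frac d{dt}\int\Big(\frac{\rho|u|^2}2+\frac P{\gamma-1}\Big)+A^2=0,\qquad\text{so that}\qquad \sup_{0\le t\le T}\int P+\int_0^TA^2dt\le C .
\end{equation}
Since $(1+P)/\nu\le CK$ pointwise, \eqref{energy} and the definition of $G$ imply
\begin{equation}\label{comp}
\int\frac{(1+P)^2}\nu\le CK,\qquad \mu\|\na u\|_2^2\le A^2\le CY,\qquad Y\le C(A^2+K).
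\end{equation}
We have $\bar\omega=0$ and $\bar G=\int\lambda\Div u-\bar P+P_*$. Hence
\begin{equation}\label{mean}
|\bar G|\le\Big(\int\lambda\Big)^{1/2}A+C\le CR^{\beta-1}A^2+C .
\end{equation}
Finally, $\nu\le CR^\beta$ and the elliptic equations in \eqref{mom} give
\begin{equation}\label{ell}
\|G\|_2^2+\|\omega\|_2^2\le CR^\beta X,\qquad \|\na G\|_p+\|\na\omega\|_p\le C_p\|\rho\dot u\|_p\quad(1<p<\infty).
\end{equation}

The first lemma is a crude form of Hoff's two estimates \cite{Hoff}.

\begin{lemma}\label{hoff}
With $k=4\beta+2\gamma$,
\begin{align}
X'+2B^2&\le CHAY^{1/2},\label{h1}\\
(B^2)'+\mu E^2&\le CR^kY(X+A^2+B^2).\label{h2}
\end{align}
\end{lemma}

\begin{proof}
We use the rules
\[
\frac d{dt}\int f=\int(\dot f+f\Div u),\qquad \dot\lambda=-\beta\lambda\Div u,\qquad \dot P=-\gamma P\Div u,
\]
and the fact that the material derivative of $\pa_ju$ is $\pa_j\dot u-\pa_ju\cdot\na u$. They give
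\[
\dot G=\nu\Div\dot u+O(\nu|\na u|^2+P|\na u|),\qquad \dot\omega=\curl\dot u+O(|\na u|^2),\qquad \dot\nu=O(\nu|\na u|).
\]
Since $|G|/\nu\le|\Div u|+C(1+P)/\nu$, it follows that
\[
X'\le2\int(G\Div\dot u+\mu\omega\curl\dot u)+C\int(|G|+|\omega|)\,|\na u|\Big(|\na u|+\frac{1+P}\nu\Big).
\]
The first term equals $-2B^2$ by \eqref{mom}, and the second is at most $CHAY^{1/2}$ by \eqref{comp}. This is \eqref{h1}.

Next write the momentum equation as $\rho\dot u_i=\pa_jS_{ij}$, with summation over repeated indices and $S_{ij}=\mu\pa_ju_i+((\mu+\lambda)\Div u-P)\delta_{ij}$. Applying $f\mapsto f_t+\Div(fu)$ to both sides, we obtain
\begin{align*}
\rho(\pa_t+u\cdot\na)\dot u_i&=\pa_j\big(\dot S_{ij}+S_{ij}\Div u-S_{il}\pa_lu_j\big)\\
&=\mu\Delta\dot u_i+\pa_i\big((\mu+\lambda)\Div\dot u\big)+\pa_jQ_{ij},
\end{align*}
where $|Q|\le C(R^\beta|\na u|^2+R^\gamma|\na u|)$ by the same rules. Testing with $2\dot u$ gives
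\[
(B^2)'+\mu E^2\le C\|Q\|_2^2\le CR^{2\beta}\|\na u\|_4^4+CR^{2\gamma}A^2 .
\]
Now use \eqref{lady}, \eqref{cz} and \eqref{ell}, together with $|P-P_*|\le R^\gamma$ and $P-P_*=\nu\Div u-G$:
\begin{align*}
\|\na u\|_4^4&\le C\big(\|G\|_4^4+\|\omega\|_4^4+\|P-P_*\|_4^4\big)\\
&\le CR^\beta X(R^\beta X+RB^2)+CR^{2\gamma+\beta}(A^2+X).
\end{align*}
This proves \eqref{h2}.
\end{proof}

The value $B(0)$ is not controlled by the data, so a time weight is needed. We take
\[
\sigma(t)=\min\Big\{1,\int_0^tY\,ds\Big\}.
\]
It satisfies
\begin{equation}\label{clock}
\min\{1,t\}\le\sigma\le1,\qquad \sigma'\le Y,\qquad \int_0^TY|\log\sigma|\,dt\le\int_0^1|\log s|\,ds=1 .
\end{equation}
Define
\[
Z=Y^2+\sigma B^2,\qquad \Phi=\log Y+R^{-k}\log Z,\qquad D=Y+\frac{B^2}Y+\frac{\mu\sigma E^2}{R^kZ}.
\]
These definitions give at once
\begin{equation}\label{alg}
Z\le Y^2+B^2\le YD,\qquad \mu\sigma E^2\le R^kYD^2,\qquad 0\le\Phi\le3\log D .
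\end{equation}

\begin{lemma}\label{lyap}
For almost every $t\in(0,T)$,
\begin{equation}\label{ly}
\Phi'+H+\tfrac12D\le CR\log(R/\sigma)\,Y+C|\bar G| .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{h1} and \eqref{comp}, $Y'+2B^2\le CHY$. Together with \eqref{h2} and $\sigma'\le Y$, this gives
\[
Z'+\mu\sigma E^2\le2YY'+YB^2+CR^kY(Y+\sigma B^2)\le C(H+R^kY)Z .
\]
Divide these two inequalities by $Y$ and $R^kZ$ respectively, and add them:
\begin{equation}\label{ly1}
\Phi'+D\le C(H+Y).
\end{equation}
By \eqref{mom}, Lemma \ref{agmon} applies to $G$ and to $\mu\omega$. Take $\delta=\sigma^{1/2}R^{-k}$. By \eqref{ell} and \eqref{alg}, both $B^2$ and $\delta(\|G\|_2+\|\omega\|_2)E$ are at most $CYD$. Therefore, for every $\ve>0$,
\[
H\le C\big(R\log(R/\sigma)\,YD\big)^{1/2}+|\bar G|\le\ve D+C_\ve R\log(R/\sigma)\,Y+|\bar G| .
\]
Add $H$ to both sides of \eqref{ly1} and insert this bound on the right, with $\ve$ small.
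\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Let $\theta(\rho)=2\mu\log\rho+\rho^\beta/\beta$, the increasing function used in \cite{VK}. Along a particle path,
\[
\frac d{dt}\theta(\rho)=-\nu\Div u=-G-P+P_*\le H-\rho^\gamma+P_* .
\]
Add this to \eqref{ly}, and use \eqref{comp}, \eqref{mean} and $D\ge e^{\Phi/3}$. Then $y=\theta(\rho)+\Phi$ satisfies
\begin{equation}\label{master}
y'+\rho^\gamma+\tfrac12e^{\Phi/3}\le N+F(t),
\end{equation}
where
\[
N=CKR\log R\ge1,\qquad F=C(R\log R+R^{\beta-1})A^2+CRY|\log\sigma| .
\]
By \eqref{energy} and \eqref{clock}, $\int_0^TF\,dt\le C(R\log R+R^{\beta-1})$. Since $\sigma(0)=0$ and $Y(0)\le CK$, we also have $y(0)\le C\log R$.

We now argue as in Zlotnik's lemma \cite{Zl}. If $y>y_*:=\theta(N^{1/\gamma})+3\log(2N)$, then $\rho^\gamma>N$ or $\frac12e^{\Phi/3}>N$, and so $y'\le F$. Integrating from the last time at which $y\le y_*$, or from $0$ if there is none, we get $y\le\max\{y(0),y_*\}+\int_0^TF\,dt$. Hence, everywhere in $\T\times[0,T]$,
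\begin{equation}\label{close}
\theta(\rho)+\Phi\le C\Big((KR\log R)^{\beta/\gamma}+R\log R+R^{\beta-1}\Big).
\end{equation}
Here $KR=R^{\max\{1,\gamma+1-\beta\}}$, and this exponent is less than $\gamma$ because $\gamma>1$ and $\beta>1$. So the right side of \eqref{close} is $o(R^\beta)$ as $R\to\infty$. At a maximum point of $\rho$, the left side is at least $\theta(R-2)\sim R^\beta/\beta$. It follows that $R\le C$.

At each time there is a point where $\rho=\bar\rho_0$, so \eqref{close} now gives $\Phi\le C$. Thus $Y+Z\le C$, which is the first assertion. Integration of \eqref{ly} gives $\int_0^T(H+D)\,dt\le C(1+T)$, which is the second.
\end{proof}

\section{A priori estimates (II): higher order estimates and decay}

From now on $R$ and $Y$ are bounded by $C$. Since $\int\rho u$ is conserved and $\int\rho\dot u=0$, \eqref{poin} gives
\begin{equation}\label{low1}
\|u\|_{H^1}\le C,\qquad \|\dot u\|_{H^1}\le CE .
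\end{equation}
By \eqref{cz}, \eqref{ell} and the embedding $H^1\subset L^p$, for $2\le p<\infty$,
\begin{equation}\label{low2}
\|\na u\|_p\le C_p\big(X^{1/2}+B+\|\rho-\bar\rho_0\|_p\big),\qquad \|u\cdot\na u\|_2\le\|u\|_4\|\na u\|_4\le C(1+B).
\end{equation}

The density gradient is estimated by the logarithmic Gronwall argument of \cite{HLX,HL}.

\begin{proposition}\label{high}
For $2<q<\infty$,
\begin{gather*}
\sup_{0\le t\le T}\big(\|\rho\|_{W^{1,q}}+\|\rho_t\|_2\big)\le C_T,\\
\int_0^T\Big(\|u\|_{W^{2,q}}^{(q+1)/q}+t\|u\|_{W^{2,q}}^2+\|\sqrt\rho\,u_t\|_2^2+t\|u_t\|_{H^1}^2\Big)dt\le C_T .
\end{gather*}
Here $C_T$ depends in addition on $q$ and on upper bounds for $T$ and $\|\rho_0\|_{W^{1,q}}$.
\end{proposition}

\begin{proof}
In this proof $C$ may depend on $q$. Let $g=1+\|\rho\dot u\|_q$, and fix $\alpha$ with $2/(q+1)<\alpha<2/q$. Define $p<\infty$ by $1/q=\alpha/2+(1-\alpha)/p$. Interpolation between $L^2$ and $L^p$ and \eqref{low1} give
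\[
\|\rho\dot u\|_q\le CB^\alpha E^{1-\alpha}\le Ct^{-(1-\alpha)/2}(B+t^{1/2}E).
\]
The last factor is bounded in $L^2(0,T)$, and the power of $t$ belongs to $L^{2(q+1)/(q-1)}(0,T)$. Also $g\le C(1+E)$. Hence
\begin{equation}\label{g}
\int_0^T\big(g^{(q+1)/q}+tg^2\big)dt\le C_T .
\end{equation}

Let $z=e+\|\nu\na\rho\|_q$. By \eqref{ell}, the norms of $G$ and $\omega$ in $W^{1,q}$, and so in $L^\infty$, are at most $Cg$. Since $\Div u=(G+P-P_*)/\nu$, and $P,\nu$ are $C^1$ functions of $\rho\ge0$, \eqref{cz} and \eqref{bkm} give
\[
\|\na^2u\|_q\le Cgz,\qquad \|\na u\|_\infty\le Cg\log(e+gz)\le Cg^{(q+1)/q}\log z .
\]
We have $\nu\na\rho=\na\Theta$, where $\Theta=\int_0^\rho\nu(s)\,ds$ satisfies $\dot\Theta=-\rho(G+P-P_*)$. Differentiate this equation in $x$ and test with $|\na\Theta|^{q-2}\na\Theta$:
\[
z'\le C(\|\na u\|_\infty+g)z\le Cg^{(q+1)/q}z\log z .
\]
By \eqref{g}, $z\le C_T$, and so $\|u\|_{W^{2,q}}\le C_Tg$. Finally, use $\rho_t=-\Div(\rho u)$ and $u_t=\dot u-u\cdot\na u$. By \eqref{lady}, \eqref{low1} and \eqref{low2},
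\[
\|\rho_t\|_2\le C_T,\qquad \|\sqrt\rho\,u_t\|_2\le C(1+B),\qquad \|u_t\|_{H^1}\le C_T(E+g).
\]
The integral bounds now follow from \eqref{g} and Proposition \ref{upper}.
\end{proof}

The decay comes from a second use of Lemma \ref{hoff}.

\begin{proposition}\label{decay}
For $1\le t\le T$ and $1\le p<\infty$, we have $\|\rho-\bar\rho_0\|_p+\|\na u\|_p\le C_pe^{-c_pt}$.
\end{proposition}

\begin{proof}
Since $\rho-\bar\rho_0$ has mean zero, Poincar\'e's inequality and \eqref{ell} give
\[
\bar\rho_0^{\,\gamma-1}\|\rho-\bar\rho_0\|_2^2\le\int(P-P_*)(\rho-\bar\rho_0)=\int(\nu\Div u-G+\bar G)(\rho-\bar\rho_0)\le C(A+B)\|\rho-\bar\rho_0\|_2 .
\]
Hence $\|\rho-\bar\rho_0\|_2^2+X\le C(A^2+B^2)$. By \eqref{ell} with $p=4$ and \eqref{low1}, it follows that $H\le C(A+B+E)$. Lemma \ref{hoff} therefore gives
\begin{equation}\label{lin}
X'+2B^2\le CA(A+B+E),\qquad (B^2)'+\mu E^2\le C(A^2+B^2).
\end{equation}
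Let $u_*=\bar\rho_0^{-1}\int\rho_0u_0$ and
\[
\mathcal E=\int\Big(\frac{\rho|u-u_*|^2}2+\frac{P-P_*-P'(\bar\rho_0)(\rho-\bar\rho_0)}{\gamma-1}\Big).
\]
This differs from the energy by a constant, so $\mathcal E'=-A^2$. The second integrand is comparable to $(\rho-\bar\rho_0)^2$, because $\rho\le C$. With \eqref{poin} we get $c\|\rho-\bar\rho_0\|_2^2\le\mathcal E\le C(A^2+B^2)$.

Set $L=\mathcal E+\ve X+\ve^{3/2}B^2$. We have $C\ve A(B+E)\le\frac14A^2+C'\ve^2(B^2+E^2)$. So, for a small fixed $\ve$, \eqref{lin} yields
\[
L'\le-\tfrac12A^2-\ve B^2\le-cL .
\]
By Proposition \ref{upper}, $L(1)\le C$. Thus $\|\rho-\bar\rho_0\|_2$, $X$ and $B$ decay exponentially. The claim follows from $\rho\le C$ and \eqref{low2}.
\end{proof}

\section{Proofs of Theorems \ref{main}--\ref{blow}}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} Let $\rho_0^n=j_n*\rho_0+1/n$ and $u_0^n=j_n*u_0$, where $j_n$ is a nonnegative mollifier of width $1/n$. Let $(\rho^n,u^n)$ be the solutions given by Lemma \ref{local}. They are global, because Proposition \ref{high} bounds $\int t\|\na u^n\|_\infty^2\,dt$ on bounded intervals. The estimates of Sections 3 and 4 hold for them uniformly in $n$. In particular, $\rho^nu^n$ is bounded in $L^\infty(0,T;H^1)$, and its time derivative is bounded in $L^2(0,T;L^1)$.

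By the Aubin--Lions lemma and a diagonal argument, a subsequence satisfies, for all $0<\tau<T$,
\[
\rho^n\to\rho\ \text{ in }C(\T\times[0,T]),\qquad u^n\to u\ \text{ in }C([\tau,T];L^2),\qquad \rho^nu^n\to\rho u\ \text{ in }C([0,T];L^2).
\]
Also $u^n\to u$ weakly-$*$ in $L^\infty(0,T;H^1)$. This suffices to pass to the limit in \eqref{ns} and \eqref{data}. Weak lower semicontinuity gives \eqref{long} and all of \eqref{class}, except that so far we only know $\rho\in L^\infty(0,T;W^{1,q})$. But
\[
(\pa_i\rho)_t+\Div(u\,\pa_i\rho)=-\pa_iu\cdot\na\rho-\rho\,\pa_i\Div u\in L^1(0,T;L^q),
\]
and $u\in L^1(0,T;C^1)$. A solution in $L^\infty(0,T;L^q)$ of such a linear equation is given by the method of characteristics and belongs to $C([0,T];L^q)$; see \cite{DL}. This completes \eqref{class}.

\emph{Uniqueness.} We use a time-weighted energy estimate for the difference; compare \cite{Ger,JLi}. Let $(\rho,u)$ and $(\tilde\rho,\tilde u)$ be solutions in the class \eqref{class} with the same data. Put $\eta=\rho-\tilde\rho$ and $w=u-\tilde u$. Then $\eta_t+\Div(\eta u)=-\Div(\tilde\rho w)$ and
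\begin{multline*}
\rho(w_t+u\cdot\na w)-\mu\Delta w-\na\big((\mu+\lambda(\rho))\Div w\big)
=-\rho w\cdot\na\tilde u-\eta(\tilde u_t+\tilde u\cdot\na\tilde u)\\
+\na\big((\lambda(\rho)-\lambda(\tilde\rho))\Div\tilde u-P(\rho)+P(\tilde\rho)\big).
\end{multline*}
Let $a=1+\|\na u\|_\infty+\|\na\tilde u\|_\infty$ and $b=a+\|\tilde u_t\|_4$. By \eqref{class}, $a+tb^2\in L^1(0,T)$. In the rest of this proof, constants may depend on the two solutions.

Test the equation for $w$ with $w$. Since $\lambda$ and $P$ are locally Lipschitz, the right side contributes at most $a\|\sqrt\rho\,w\|_2^2+Cb\|\eta\|_2\|w\|_{H^1}$. By \eqref{poin} and Young's inequality,
\[
\frac d{dt}\|\sqrt\rho\,w\|_2^2+c\|w\|_{H^1}^2\le Ca\|\sqrt\rho\,w\|_2^2+Cb^2\|\eta\|_2^2 .
\]
Testing the equation for $\eta$ with $2\eta/t$ and using \eqref{lady}, we get
\[
\frac d{dt}\frac{\|\eta\|_2^2}t\le Ca\frac{\|\eta\|_2^2}t+C\|w\|_{H^1}\frac{\|\eta\|_2}t-\frac{\|\eta\|_2^2}{t^2}\le Ca\frac{\|\eta\|_2^2}t+C\|w\|_{H^1}^2 .
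\]
For small $\ve$, the function $W=\|\sqrt\rho\,w\|_2^2+\ve\|\eta\|_2^2/t$ therefore satisfies $W'\le C(a+tb^2)W$ for $t>0$. Moreover $W(t)\to0$ as $t\to0$. Indeed, $\|\eta\|_2\le Ct$, while $w$ is bounded in $L^2$ and $\rho w=(\rho u-\tilde\rho\tilde u)-\eta\tilde u\to0$ in $L^2$. Gronwall's lemma gives $W=0$. Hence $\eta=0$, and the inequality for $w$ then gives $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
Take the same approximations. Propositions \ref{upper} and \ref{decay}, \eqref{low1} and \eqref{low2} are still uniform in $n$. In particular, $u_t^n$ is bounded in $L^2(\tau,T;L^2)$. Along a subsequence, $u^n$ converges as above, $\rho^n(t)\rightharpoonup\rho(t)$ in $L^2$ for every $t$, and $G^n\rightharpoonup G$ in $L^2(0,T;H^1)$, with $G\in L^1(0,T;L^\infty)$. It remains to prove that $\rho^n$ converges strongly, for which we use Lions' argument with $\rho\log\rho$ \cite{Lions}.

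For $\phi\in C^1([0,\infty))$, the continuity equation shows that $\phi(\rho^n)$ is precompact in $C([0,T];H^{-1})$. Hence $\phi(\rho^n)(G^n-G)\rightharpoonup0$ in $L^2(\T\times(0,T))$. Put $J(s)=(G+P(s)-P_*)/\nu(s)$. It follows that $\Div u^n-J(\rho^n)$ and $\rho^n(\Div u^n-J(\rho^n))$ tend weakly to zero.

The identity $\frac d{dt}\int\rho\log\rho=-\int\rho\Div u$ holds for the approximations. It also holds for the limit, since bounded solutions of the continuity equation with $u\in L^2(0,T;H^1)$ are renormalized \cite{DL}. Subtracting, we find
\[
\int(\rho^n\log\rho^n-\rho\log\rho)(t)=-\int_0^t\!\!\int(\rho^n-\rho)\big(J(\rho^n)-J(\rho)\big)+o(1).
\]
On the bounded range of the densities, $s\log s-cs^2$ is convex for small $c>0$, and $|J'|\le C(1+\|G\|_\infty)$. By Fatou's lemma, $d(t)=\limsup_n\|\rho^n(t)-\rho(t)\|_2^2$ therefore satisfies $d(t)\le C\int_0^t(1+\|G\|_\infty)\,d(s)\,ds$. Thus $d=0$, and the limit is a weak solution satisfying \eqref{long}.
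\end{proof}

\begin{proof}[Proof of Theorem \ref{blow}]
This argument is due to Li--Xin \cite{LX}. Since $u\in L^1(0,T;C^1)$, the density vanishes along the particle path issuing from a zero of $\rho_0$. By the Gagliardo--Nirenberg inequality,
\[
\bar\rho_0\le\|\rho-\bar\rho_0\|_\infty\le C_r\|\rho-\bar\rho_0\|_r^{1-2/r}\|\na\rho\|_r^{2/r},
\]
and $\|\rho-\bar\rho_0\|_r\to0$ by \eqref{long}.
\end{proof}

\end{document}
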